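\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakQ}{\mathfrak{Q}}
\newcommand{\frakt}{\mathfrak{t}}
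\newcommand{\tC}{\widetilde{C}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\title{The $p$-ranks of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an odd prime. For all $g\geq 3$, $0\leq f\leq g$ and $0\leq f'\leq g-1$, we show that there is a smooth curve of genus $g$ and $p$-rank $f$ over $\overline{\FF}_p$ with an \'etale double cover whose Prym variety has $p$-rank $f'$. The locus of such covers has a component of the expected dimension $g-2+f+f'$. Together with the known case of genus two, this completely answers a question of Celik, Elias, G\"une\c{s}, Newton, Ozman, Pries, and Thomas. The essential case is $f=f'=0$, which we treat by attaching a supersingular elliptic tail at a zero of an exact differential. As a complement, we show that for $p\geq 5$ all pairs of $p$-ranks also occur for ramified double covers.
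\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $Y\to X$ be a Galois cover of smooth projective curves over an algebraically closed field $k$ of characteristic $p$. When the Galois group is a $p$-group, the Deuring--Shafarevich formula computes the $p$-rank of $Y$ from the $p$-rank of $X$ and the ramification. No such formula exists when the order of the group is prime to $p$, and one may ask whether the two $p$-ranks are related at all.

The first case to consider is that of a connected \'etale double cover in odd characteristic. If $X$ has genus $g$, then the Jacobian of $Y$ is isogenous to $J(X)\times P$, where $P$ is the \emph{Prym variety}, of dimension $g-1$. The cover therefore has two invariants: the $p$-rank $f$ of $X$ and the $p$-rank $f'$ of $P$. They divide the moduli space $\calR_g$ of \'etale double covers into strata $\calR_g^{(f,f')}$. By purity, every component of such a stratum has dimension at least $g-2+f+f'$. Purity does not tell us that the stratum is non-empty.

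\subsection*{Prescribing both $p$-ranks}

Following work of Ozman and Pries \cite{OP}, it was asked in \cite[Question 1.1]{CEG} whether every pair $(f,f')$ with $0\leq f\leq g$ and $0\leq f'\leq g-1$ occurs over $\overline{\FF}_p$. For $g=2$ the answer is yes, except when $p=3$, $f\leq 1$ and $f'=0$ (see \cite[Proposition 6.1]{OP} and \cite[(7.1)]{FvdG}). We show that there are no other exceptions.

\begin{maintheorem}[Theorem \ref{thm:all}]\label{mainA}
Let $p$ be odd and $g\geq 3$. For all $0\leq f\leq g$ and $0\leq f'\leq g-1$, the stratum $\calR_g^{(f,f')}$ is non-empty and has an irreducible component of dimension $g-2+f+f'$.
\end{maintheorem}

In particular, in every odd characteristic and every odd genus at least five, each possible $p$-rank is attained by a smooth curve with a fixed-point-free involution.

\subsection*{Covers of $p$-rank zero}

Theorem \ref{mainA} is a consequence of its extreme case, which concerns the locus $\calZ_g=\calR_g^{(0,0)}$ introduced by Faber and van der Geer \cite{FvdG}.

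\begin{maintheorem}[Theorem \ref{thm:zero}]\label{mainB}
Let $p$ be odd and $g\geq 3$. Then $\calZ_g$ has an irreducible component of dimension $g-2$, at the general point of which both $J(X)$ and $P$ have $a$-number one.
\end{maintheorem}

The usual way to prove such a statement is to glue two covers of smaller genus and to smooth the node by a dimension count. Here this fails. If the cover is connected over both components of $X$, then the dual graph of $Y$ has a cycle, and so $f'\geq 1$. If the cover is split over one component, then the Jacobian of that component is a factor of both $J(X)$ and $P$. The two $p$-rank conditions then overlap, and the singular covers already form a family of dimension at least $g-2$.

We study the second kind of degeneration directly. Attach a supersingular elliptic tail to a cover of genus $n$ at a point $q$. Let $t$ be the smoothing parameter of the node and $h$ the Hasse invariant of the tail. Each of the two $p$-rank conditions forces $h$ to have the size of a fractional power of $t$. In general the exponent is
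\[
\frac{p^m+1}{1+p+\cdots+p^m},
\]
with $m=n$ for the Jacobian and $m=n-1$ for the Prym variety. These two numbers are different. They can be reconciled by letting $q$ approach a zero of the exact regular differential on the base curve at a definite rate, and this produces smooth covers of $p$-rank zero. Moreover, the exact differential on the new curve has a zero on the neck at which the next tail can be attached. This paragraph is only a guide; the proof, in Section \ref{sec:induction}, uses an explicit weighted blow-up. The induction starts in genus three (Section \ref{sec:three}).

In Section \ref{sec:ramified} we turn to ramified double covers. These can be glued at ramification points, where the difficulty above disappears, and we obtain the analogue of Theorem \ref{mainA} for $p\geq 5$.

\subsection*{Earlier and related works}

Faber and van der Geer \cite{FvdG} studied $\calZ_g$ in the search for complete subvarieties of $\mathcal{M}_g$. They proved that $\calZ_3$ has pure dimension one. They also showed that $\calZ_g$ is non-empty for $p\geq 5$ and $g\leq 5$, and gave examples with $p=3$ and $g=3,4$. By purity, the case $g=3$ of Theorem \ref{mainA} follows from their results. The idea of attaching a supersingular tail appears in their Proposition 4.3, which is due to Oort: if $\calZ_{g-1}$ is non-empty of the expected dimension, then $\calZ_g$ is non-empty. That argument gives no upper bound for the dimension of the new component, and so it cannot be repeated indefinitely. Our main contribution is an inductive step that controls this dimension.

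Using the clutching method of Achter and Pries \cite{AP}, Ozman and Pries \cite{OP} proved the conclusion of Theorem \ref{mainA} for $f'=g-1$, for $f'=g-2$ (with $f\geq 2$ if $p=3$), and for $f'\geq g/2-1$ when $p\geq 5$. In \cite{CEG} this was extended, for $p\leq 19$, to a range in which $f$ is at least about $2g/3$ and $f'$ is at least about $g/3$. All of these ranges require $f'$ to grow linearly with $g$. We know of no earlier result that gives, for a fixed $p$, a point of $\calZ_g$ in every genus. For $p\equiv 3\bmod 4$, Booher and Pries \cite{BP} construct supersingular \'etale double covers of curves of genus three. For ramified double covers, the case of a rational base is due to Glass and Pries \cite{GP}, and covers of a fixed elliptic curve are studied in \cite{CDG}.

Two of our tools have classical models. The expansions of Frobenius near a node are analogues of the plumbing formulas for period matrices \cite{Fay}, and the use of a cyclic vector to obtain equations for the strata is in the spirit of \cite{Oort00}.

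\section{Double covers and their degenerations}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of odd characteristic $p$, and all double covers are connected.

\subsection{The $p$-rank strata}

Let $\calR_{g,r}$ be the moduli stack of double covers $Y\to X$ of smooth curves, where $X$ has genus $g$ and there are $2r$ ordered branch points. We assume that $g+r\geq 2$. This stack is smooth of dimension $3g-3+2r$, and the Prym variety $P$ has dimension $g+r-1$. We write $\calR_{g,r}^{(f,f')}$ for the locus where $X$ has $p$-rank $f$ and $P$ has $p$-rank $f'$. We set $\calZ_{g,r}=\calR_{g,r}^{(0,0)}$, and we omit $r$ from the notation when $r=0$.

We use the following form of \emph{purity} (\cite[Lemma 1.6]{Oort74}, \cite[Lemma 2.1]{FvdG}). In a family of abelian varieties or stable curves over an irreducible base, the locus where the $p$-rank is smaller than its generic value is closed, and it is either empty or of pure codimension one.

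\begin{lemma}\label{lem:purity}
Every component of $\calZ_{g,r}$ has dimension at least $g+r-2$. Suppose that $\calZ_{g,r}$ has dimension exactly $g+r-2$ at some point. Then for all $0\leq f\leq g$ and $0\leq f'\leq g+r-1$, the stratum $\calR_{g,r}^{(f,f')}$ has a component of dimension $g+r-2+f+f'$.
\end{lemma}

\begin{proof}
Apply purity repeatedly to $J(X)$ and to $P$. This shows that every component $W$ of the locus where the two $p$-ranks are at most $f$ and $f'$ has dimension at least $g+r-2+f+f'$. Choose $W$ through the given point, and let $f_1\leq f$ and $f_1'\leq f'$ be the generic $p$-ranks on $W$. By purity again, $\calZ_{g,r}\cap W$ has codimension at most $f_1+f_1'$ in $W$ at this point. Hence $\dim W\leq g+r-2+f_1+f_1'$, and all the inequalities are equalities.
\end{proof}

\subsection{Frobenius and exact differentials}

From now until Section \ref{sec:ramified}, all covers are \'etale. Let $Y\to X$ be a double cover of a stable curve of genus $g$ over a local $k$-algebra $R$, with involution $\iota$. The module $H^0(Y,\om_{Y/R})$ is the sum of two eigenspaces $\Omega^+$ and $\Omega^-$, which are free of ranks $g$ and $g-1$. Their duals $V^\pm$ are the eigenspaces of $H^1(Y,\calO_Y)$, and they carry the $p$-linear Frobenius operator $F$. We regard elements of $V^\pm$ as functionals on $\Omega^\pm$.

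On a smooth geometric fibre, $F$ is adjoint to the Cartier operator $\calC$. The stable ranks of $F$ on $V^+$ and $V^-$ are $f$ and $f'$, and its coranks are the $a$-numbers of $J(X)$ and $P$. The annihilator of the image of $F$ is the space of exact regular differentials.

Let $z$ be a formal coordinate along a section of the smooth locus of $Y$. The class of the principal part $z^{-1}$ is the functional that takes the coefficient of $dz$. Since Frobenius sends $z^{-1}$ to $z^{-p}$, we have the following rule.
\begin{equation}\label{eq:rule}
\text{If $e(\om)$ is the coefficient of $dz$ in $\om$, then $(F^ie)(\om)$ is the coefficient of $z^{p^i-1}dz$.}
\end{equation}

Let $\Phi$ be a $p$-linear operator on a free module of rank $m$. A vector $e$ is \emph{cyclic} if $e,\Phi e,\ldots,\Phi^{m-1}e$ is a basis. In this case $\Phi$ has corank at most one on every fibre, and it is nilpotent exactly where the $m$ coordinates of $\Phi^me$ vanish. Conversely, for a nilpotent operator of corank one over $k$, every vector outside the image is cyclic.

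The following notion is our induction hypothesis.

\begin{definition}
A double cover $Y\to X$ of a smooth curve of genus $g\geq 3$ over $k$ is \emph{extendable} if the following conditions hold.
\begin{enumerate}[(E1)]
\item The operator $F$ is nilpotent of corank one on both $V^+$ and $V^-$. Thus there are non-zero exact differentials $\om^\pm\in\Omega^\pm$, unique up to scalars.
\item Some zero of $\om^+$ is not a zero of $\om^-$.
\item The locus $\calZ_g$ has dimension $g-2$ at this cover.
\end{enumerate}
\end{definition}

Condition (E1) is open on $\calZ_g$. Where it holds, the forms $\om^\pm$ span line subbundles of the bundles $\Omega^\pm$. The divisor of $\om^+$ is finite and flat over the base, so (E2) is open as well.

\subsection{Supersingular tails}\label{sec:tails}

Consider the universal deformation of a supersingular elliptic curve $E$, and let $u$ be a formal coordinate at the origin that is odd under $[-1]$. There are unique differentials
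\[
\theta=\big(1+O(u^2)\big)\,du,\qquad \psi=\big(u^{-2}+O(u^2)\big)\,du
\]
that are regular away from the origin, and both series are even. Let $h$ and $\gamma$ be the coefficients of $u^{p-1}du$ in $\theta$ and $\psi$. Then $h$ is the Hasse invariant, and by Igusa's theorem the deformation ring is $k[[h]]$ (see \cite[Theorem 12.4.3]{KM}).

The element $\gamma$ is a unit. Indeed, since $h$ vanishes on $E$, there is a function $\Lambda=u^{-p}+\lambda_0+\lambda_1u+\cdots$ on $E$ with no other pole. It is not a $p$-th power, because $E$ has no function of degree one. Hence $d\Lambda=\lambda_1\theta$ is non-zero. The residue theorem for $\Lambda\psi$ gives $\gamma=-\lambda_1$ on $E$. Rescaling $u$ changes $\gamma$ by a $(p+1)$-st power, so we may and do assume that $\gamma=-1$.

Now let $\tC\to C$ be a double cover of a smooth curve, which we call the \emph{core}. Let $q_1,\ldots,q_l$ be points of $\tC$ with distinct images in $C$. Attach a supersingular elliptic curve $E_i$, by its origin, to $C$ at the image of $q_i$. Attach two copies of $E_i$ to $\tC$, at $q_i$ and $\iota q_i$. The result is an \'etale double cover $Y_0\to X_0$, and we assume that $X_0$ is stable of genus $g$.

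Its universal deformation $Y\to X$ is induced by that of $X_0$, which by \cite{DM} can be described as follows. The deformation ring $(R,\frakm)$ is a power series ring in the moduli of the pointed core, the Hasse invariants $h_i$ of the tails, and smoothing parameters $t_i$. Choose a formal coordinate $x$ at $q_i$ and a coordinate $u$ on $E_i$ as above. Modulo each power of $\frakm$, remove the attaching points from the components and glue in $\Spec R[[x,u]]/(xu-t_i)$ along the two punctured formal discs. The gluing at $\iota q_i$ is obtained by applying $\iota$.

A section $\om\in\Omega^\pm$ restricts to a differential on each component, with poles at the attaching points. Its residues vanish, by the residue theorem on the tails. At the node $q_i$, writing $t=t_i$, it therefore has an expansion
\begin{equation}\label{eq:neck}
\om=\sum_{j\geq 0}b^{(j)}x^j\,dx+\sum_{j\geq 0}a^{(j)}u^j\,du,\qquad du=-t\,x^{-2}dx,\quad dx=-t\,u^{-2}du,
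\end{equation}
with coefficients in $R$. We define functionals $a_i,b_i\in V^\pm$ by $a_i(\om)=a^{(0)}$ and $b_i(\om)=b^{(0)}$. They are represented by the \v{C}ech cocycles $u^{-1}$ and $x^{-1}$ on the two punctured discs, so the rule \eqref{eq:rule} applies to them. Modulo $t_i^2$, the polar part of $\om$ on the core at $q_i$ is $-t_i\,a_i(\om)\,x^{-2}dx$.

\begin{lemma}\label{lem:tail}
In both $V^+$ and $V^-$ we have $Fa_i\equiv h_ia_i+t_ib_i\pmod{t_i^3}$.
\end{lemma}

\begin{proof}
Modulo $t^3$, the polar part of $\om$ on the tail is $-(tb^{(0)}u^{-2}+t^2b^{(1)}u^{-3})\,du$. A suitable multiple $\psi'$ of the differential of a Weierstrass function has the form $(u^{-3}+\cdots)\,du$, with only odd powers of $u$. Hence on the tail
\[
\om\equiv a^{(0)}\theta-tb^{(0)}\psi-t^2b^{(1)}\psi'\pmod{t^3}.
\]
Now take the coefficient of $u^{p-1}du$.
\end{proof}

\subsection{A smoothing criterion}

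The covers that we want will be found on a chart of a weighted blow-up of $\Spec R$. The next lemma transfers them back to $\calR_g$.

\begin{lemma}\label{lem:smoothing}
Let $R$ be as above, with $g\geq 3$. Let $A'$ be a finitely generated $R$-algebra, let $w\in A'$, and let $A=A'/I$ be a quotient. Let $\frakn$ be a maximal ideal of $A$ containing $w$ and $\frakm$. Assume the following.
\begin{enumerate}
\item The algebra $A'[1/w]$ is flat and quasi-finite over $R$.
\item On a neighbourhood of $\frakn$ in $\Spec A'$, the fibres of $Y$ over points with $w\neq 0$ are smooth, and such a fibre has $p$-rank zero if and only if $I$ vanishes at the point.
\item We have $\dim A_\frakn\geq g-2$ and $\dim A_\frakn/(w)\leq g-3$.
\item For every local $k$-homomorphism $A_\frakn\to k[[s]]$ that does not kill $w$, the geometric generic fibre of the induced cover satisfies \textup{(E1)} and \textup{(E2)}.
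\end{enumerate}
Then there is an extendable cover of genus $g$.
\end{lemma}

\begin{proof}
By (3), there is a minimal prime $\frakQ\subseteq\frakn$ of $A$ with $w\notin\frakQ$ and $\dim(A/\frakQ)_\frakn=g-2$. Let $\frakq$ be its preimage in $R$. By (1), (2) and going-down, $\frakq$ is a generic point of the $p$-rank zero locus in $\Spec R$, and the fibre over $\frakq$ is smooth. The domain $A/\frakQ$ is generically finite over the complete local domain $R/\frakq$, so the dimension formula gives $\dim R/\frakq=g-2$.

The ring $R$ is a completed local ring of the moduli stack of \'etale double covers of stable curves. Therefore $\frakq$ is a formal branch of the closure of a component $Z$ of $\calZ_g$, and $\dim Z=g-2$. Choose a formal arc through $\frakn$ in $\Spec A/\frakQ$ that is not contained in $\{w=0\}$. By (4), the open conditions (E1) and (E2) hold at some point of $Z$. A general point of $Z$ is then extendable.
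\end{proof}

\section{Extendable covers of genus three}\label{sec:three}

\begin{proposition}\label{prop:three}
For every odd $p$ there is an extendable cover of genus three.
\end{proposition}

For $p\geq 5$ we smooth an elliptic core with two tails. For $p=3$ we use an explicit curve.

\subsection{The family for $p\geq 5$}

Let the core be a separable $2$-isogeny $\tC\to C$ of supersingular elliptic curves, with kernel $\{0,\epsilon\}$. We attach tails at $q_1=0$ and at a point $q_2=d\notin\{0,\epsilon\}$, to be chosen below. Then $R=k[[h_0,h_1,h_2,t_1,t_2,j]]$, where $h_0$ is the Hasse invariant of $C$ and $j$ moves the point $d$.

Over $R$, write $\tC$ as $W^2=U(U^2+\alpha U+\kappa)$ with $\epsilon=(0,0)$, so that $U(z+\epsilon)=\kappa/U(z)$. The even functions
\[
\wp=U+\kappa/U,\qquad \ph=U-\kappa/U
\]
are respectively invariant and anti-invariant under $\iota$. Let $\theta=dU/2W$. We can choose an odd coordinate $x$ at $0$ with $\theta=(1+O(x^2))\,dx$ and $U\theta=(x^{-2}+O(x^2))\,dx$; the second condition fixes the cubic term of $x$. Then both $\wp\theta$ and $\ph\theta$ have the form $(x^{-2}+O(x^2))\,dx$.

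The form $\wp\theta$ is the differential $\psi$ of Section \ref{sec:tails} for the curve $C$. After rescaling, we may assume that its coefficient of $x^{p-1}dx$ is $-1$. At $d$ we use the translate of $x$.

Put $\frakt=(t_1,t_2)$ and $e=b_1+t_2\wp(d)a_2$. Then $(e,a_1,a_2)$ is a basis of $V^+$, and $(a_1,a_2)$ is a basis of $V^-$. We abbreviate $e(\om)$ and $a_i(\om)$ to $e$ and $a_i$. There are no regular anti-invariant differentials on $\tC$. Comparing polar parts, we find that modulo $\frakt^2$
\begin{equation}\label{eq:core}
\om|_{\tC}\equiv
\begin{cases}
\big(e-t_1a_1\wp(z)-t_2a_2\wp(z-d)\big)\theta & \text{for }\om\in\Omega^+,\\
\big(-t_1a_1\ph(z)-t_2a_2\ph(z-d)\big)\theta & \text{for }\om\in\Omega^-.
\end{cases}
\end{equation}
Let $\{i,i'\}=\{1,2\}$. Modulo $\frakt^2$, we get $b_i\equiv e-t_{i'}\wp(d)a_{i'}$ in $V^+$ and $b_i\equiv-t_{i'}\ph(d)a_{i'}$ in $V^-$.

The Cartier operator sends $\wp\theta$ to a regular differential, which is translation invariant. Hence the coefficient of $x^{p-1}dx$ in $\wp(z-d)\theta$ at $0$ is also $-1$. Combining this with \eqref{eq:rule} and Lemma \ref{lem:tail}, we obtain
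\begin{align*}
Fe&\equiv h_0e+t_1a_1+t_2a_2 &&\pmod{\frakt^2} &&\text{in }V^+,\\
Fa_i&\equiv t_ie+h_ia_i-t_1t_2\wp(d)a_{i'} &&\pmod{\frakt^3} &&\text{in }V^+,\\
Fa_i&\equiv h_ia_i-t_1t_2\ph(d)a_{i'} &&\pmod{\frakt^3} &&\text{in }V^-.
\end{align*}

\subsection{Proof of Proposition \ref{prop:three} for $p\geq 5$}

Put $w=t_1$ and
\[
A'=R[\rho,H_0,H_1,H_2]\big/\big(t_2-w\rho,\ h_0-wH_0,\ h_1-w^2H_1,\ h_2-w^2H_2\big).
\]
Then $A'[1/w]=R[1/t_1]$ and $A'/(w)=k[[j]][\rho,H_0,H_1,H_2]$. Over $A'$ we can write $F=w\Phi^+$ on $V^+$ and $F=w^2\Phi^-$ on $V^-$, where
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi^+e&=H_0e+a_1+\rho a_2+O(w), & \Phi^-a_1&=H_1a_1-\rho\ph(d)a_2+O(w),\\
\Phi^+a_1&=e+w\big(H_1a_1-\rho\wp(d)a_2\big)+O(w^2),\quad & \Phi^-a_2&=H_2a_2-\rho\ph(d)a_1+O(w),\\
\Phi^+a_2&=\rho e+w\big(H_2a_2-\rho\wp(d)a_1\big)+O(w^2).
\end{aligned}
\end{equation}
Where $w\neq 0$, the operators $F$ and $\Phi^\pm$ have the same image, and one is nilpotent if and only if the other is. We work near a point at which $w=0$ and $\rho\,\ph(d)\neq 0$. There $a_1$ is cyclic for both $\Phi^+$ and $\Phi^-$.

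\emph{The equations.} Write $(\Phi^+)^3a_1=c_1a_1+c_2\Phi^+a_1+c_3(\Phi^+)^2a_1$. By \eqref{eq:Phi}, we have $c_2\equiv 1+\rho^{p+1}$ and $c_3\equiv H_0^p$ modulo $w$. The coefficient $c_1$ is a unit multiple of the determinant of the matrix of $\Phi^+$. This determinant equals $-wD$, where
\[
D\equiv \rho^2H_1+2\rho^2\wp(d)+H_2\pmod w.
\]
Let $I$ be generated by $D$, $c_2$, $c_3$ and the two coordinates of $(\Phi^-)^2a_1$, after clearing denominators that are invertible near our point. Conditions (1) and (2) of Lemma \ref{lem:smoothing} then hold, and $\dim A_\frakn\geq 6-5=1$.

We solve these equations on $\{w=0\}$. The equations $c_2=c_3=0$ say that $\rho^{p+1}=-1$ and $H_0=0$. The operator $\Phi^-$ is singular if and only if
\[
H_1=-\rho\ph(d)/\zeta,\qquad H_2=-\rho\ph(d)\zeta
\]
for some $\zeta\neq 0$. Its image is then spanned by $a_1+\zeta a_2$, and it is nilpotent if and only if $\zeta^{p+1}=-1$. With $\xi=\rho/\zeta$, the equation $D=0$ becomes
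\begin{equation}\label{eq:d}
2\wp(d)=(\xi+\xi^{-1})\ph(d),\qquad\text{that is,}\qquad (\xi-1)^2U(d)^2=\kappa(\xi+1)^2.
\end{equation}

Choose $\rho$ with $\rho^{p+1}=-1$, choose $\xi\neq\pm1$ with $\xi^{p+1}=1$, and choose $d$ satisfying \eqref{eq:d}. Then $U(d)^2\notin\{0,\infty,\kappa\}$, so $d\notin\{0,\epsilon\}$ and $\ph(d)\neq 0$. These choices define the point $\frakn$. It is isolated in $\Spec A/(w)$, because $U$ is non-constant. This proves condition (3).

\emph{The zeros of $\om^\pm$.} Consider a homomorphism $A_\frakn\to k[[s]]$ as in condition (4). Property (E1) holds because there are cyclic vectors. Scale the forms $\om^\pm$ to be primitive elements of $\Omega^\pm\otimes k[[s]]$. They are annihilated by the image of $\Phi^\pm$. By \eqref{eq:Phi}, we may therefore normalize them so that, modulo $s$,
\[
(a_1,a_2)(\om^+)\equiv(\rho,-1),\qquad \frac{e(\om^+)}{w}\equiv-\rho\big(\wp(d)-\xi\ph(d)\big),\qquad (a_1,a_2)(\om^-)\equiv(\zeta,-1).
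\]
By \eqref{eq:core}, the forms $\om^+/w$ and $\om^-/w$ reduce on $\tC$ to $-\rho G\theta$ and $-\zeta K\theta$, where
\[
G=\wp(z)-\wp(z-d)+\wp(d)-\xi\ph(d),\qquad K=\ph(z)-\xi\ph(z-d).
\]
Both functions have double poles at the four attaching points and no other poles. Every zero of $G$ lifts to a zero of $\om^+$. To prove (E2), it thus suffices to find a zero of $G$ that is not a zero of $K$.

Suppose that there is none, and consider the anti-invariant function $\Psi=K/G$. At $z=0$, both $K$ and $G$ have the form $\wp(z)-\xi\ph(d)+O(x)$, so $\Psi=1+O(x^3)$. At $z=d$, equation \eqref{eq:d} shows that both $K$ and $\xi G$ have the form $-\xi\wp(z-d)+\ph(d)+O(x)$, so $\Psi=\xi+O(x^3)$. Hence $G\,d\Psi$ is regular at the attaching points. At a zero of $G$ of order $m$, the function $\Psi$ has a pole of order at most $m-1$, so $G\,d\Psi$ is regular there too.

Thus $G\,d\Psi$ is a regular anti-invariant differential on $\tC$, and so it vanishes. It follows that $p$ divides $\deg\Psi$. But $\Psi$ is non-constant, its degree is at most $8$, and its degree is even because $\iota$ acts freely on its poles. This is impossible for $p\geq 5$. Lemma \ref{lem:smoothing} now applies. \qed

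\subsection{Proof of Proposition \ref{prop:three} for $p=3$}

We use the cover with $(f,f')=(0,0)$ listed in \cite[Example 3.5]{CEG}. Put
\[
Q_1=1-u^2-v^2,\qquad Q_2=1+u^2+v^2,\qquad Q_3=v^2+u+v-1.
\]
The curve $X$ is the smooth plane quartic with affine equation
\[
Q=Q_1Q_3-Q_2^2=v^4-u^4-u^3-u^2v-uv^2-v^3-u^2+u+v+1=0,
\]
and $Y$ is obtained by adjoining $\sqrt{Q_1}$.

Let $M_i$ be the symmetric matrix of the conic $Q_i$. By Bruin's theorem (\cite[Theorem 5.1]{Bruin}, see also \cite[Lemma 3.1]{CEG}), $P$ is the Jacobian of the curve
\[
y^2=-\det(M_1+2xM_2+x^2M_3)=x^6-x-1.
\]
On this curve $\calC(dx/y)=0$ and $\calC(x\,dx/y)=-dx/y$. So $\calC$ is nilpotent of corank one on $\Omega^-$.

Let $\eta=du/Q_v$. The formula of St\"ohr and Voloch \cite[Theorem 1.1]{SV} states that, for a polynomial $L$, we have $\calC(L\eta)=\big(\sum \ell_{ij}^{1/3}u^iv^j\big)\eta$, where $\ell_{ij}$ is the coefficient of $u^{3i+2}v^{3j+2}$ in $LQ^2$. This gives
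\[
\calC(\eta)=\calC(v\eta)=(v-u-1)\eta,\qquad \calC(u\eta)=(1-v)\eta.
\]
Hence $\calC^2(\eta)=(v-1)\eta$ and $\calC^3=0$. This proves (E1), with $\om^+=(v-1)\eta$.

Since $Q(u,1)=-(u+1)(u^3-u+1)$ has four distinct roots, $\om^+$ has only simple zeros. If all of them were zeros of $\om^-$, then $\om^-/\om^+$ would be a non-zero anti-invariant constant on $Y$. This proves (E2). Finally, every component of $\calZ_3$ has dimension one by \cite[Proposition 4.2(i)]{FvdG}, which gives (E3). \qed

\section{From genus $n$ to genus $n+1$}\label{sec:induction}

This section contains the inductive step and the proofs of the main theorems.

\begin{proposition}\label{prop:step}
If there is an extendable cover of genus $n\geq 3$, then there is an extendable cover of genus $g=n+1$.
\end{proposition}

\subsection{Frobenius near the boundary}

Take as the core an extendable cover $\tC\to C$ of genus $n$, with exact differentials $\om_C^\pm$. Attach one tail at a point $q\in\tC$ where $\om_C^+$ vanishes and $\om_C^-$ does not. Then $R=R_C[[j,h,t]]$, where $R_C$ is the deformation ring of $C$ and $j$ moves the point $q$. We write $a$ and $b$ for the two functionals at the node.

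We treat the two signs together, and omit the sign when no confusion can arise. Let $m=n$ for the sign $+$, and $m=n-1$ for the sign $-$. Thus $V$ has rank $m+1$, and $m\geq 2$.

Choose a point $z_0\in\tC\setminus\{q,\iota q\}$ at which neither of the forms $\om_C^\pm$ vanishes. Lift it to a section over $R_C$ with a formal coordinate $z$. Let $e_1\in V$ take the coefficient of $dz$, and put $e_i=F^{i-1}e_1$. On the core, $e_1$ does not annihilate $\om_C$, so it is cyclic. Therefore $e_1,\ldots,e_m,a$ is a basis of $V$. Let $\om_1,\ldots,\om_m,\om_0$ be the dual basis of $\Omega$, and write
\begin{equation}\label{eq:matrix}
Fe_m=\sum_{i=1}^m c_ie_i+\sigma a,\qquad Fa=ya+\sum_{i=1}^m\tau_ie_i,\qquad \beta=b(\om_1).
\end{equation}

Modulo $t$, the forms $\om_1,\ldots,\om_m$ are supported on the core, and $\om_0$ is supported on the tails. In particular $b(\om_0)\in tR$. Also, modulo $t$ the $c_i$ are the coordinates of $F^me_1$ on the universal deformation of the core. The elements $c_i^\pm$ therefore cut out $\calZ_n$ in $\Spec R_C$.

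On the closed fibre, $\om_1$ is a non-zero multiple of $\om_C$. So $\beta^-$ is a unit and $\beta^+\in\frakm$. The image of $\beta^+$ in $k[[j]]$ is non-zero, since up to a unit it is the Taylor series of $\om_C^+$ at $q$. Using (E3) for the core, we conclude that
\begin{equation}\label{eq:R0}
R_0=R\big/\big(t,\,h,\,\beta^+,\,c_i^+,\,c_i^-\big)\quad\text{has dimension } n-2.
\end{equation}

\begin{lemma}\label{lem:entries}
For each sign, we have $y\equiv h\pmod t$ and $\tau_i\in tR$. Moreover, there is a unit $\varepsilon\in R$ such that
\[
\tau_1/t\equiv\beta\pmod t,\qquad \sigma/t\equiv\varepsilon\beta\pmod{t,c_1,\ldots,c_m}.
\]
\end{lemma}

\begin{proof}
The statements about $y$ and the $\tau_i$ follow from Lemma \ref{lem:tail}.

By \eqref{eq:rule}, $\sigma$ is the coefficient of $z^{p^m-1}dz$ in $\om_0$. On the core we have $\om_0=t\chi$. Modulo $t$, the differential $\chi$ is regular away from $q$ and $\iota q$, and has polar part $-x^{-2}dx$ at $q$.

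We now work on $\tC$ over the ring $R/(t,c_1,\ldots,c_m)$, where $Fe_m=0$. This vanishing means that there is a function $\Lambda$, with $\iota^*\Lambda=\pm\Lambda$, that has polar part $z^{-p^m}$ at $z_0$ and is regular away from $z_0$ and $\iota z_0$. The differential $d\Lambda$ is regular. The form $\Lambda\chi$ is $\iota$-invariant, and its residues at $z_0$ and $q$ are $\sigma/t$ and $-b(d\Lambda)$. Since $p$ is odd, the residue theorem gives $\sigma/t=b(d\Lambda)$.

An exact differential has no term $z^{p^i-1}dz$ with $i\geq 1$. Hence $e_i(d\Lambda)=0$ for $i\geq 2$, and so $d\Lambda=\varepsilon\om_1$ with $\varepsilon=e_1(d\Lambda)$. If $\varepsilon$ were not a unit, then $\Lambda$ would be a $p$-th power on the closed fibre. Its $p$-th root would have polar part $z^{-p^{m-1}}$ at $z_0$, which would force $e_m=0$ on the core. This contradicts the cyclicity of $e_1$.
\end{proof}

Where $\sigma\neq 0$, the vector $e_1$ is cyclic for all of $V$, and $F$ is nilpotent if and only if $F^{m+1}e_1=0$. We expand this vector using \eqref{eq:matrix}, and divide the coefficient of $a$ by $\sigma$. The condition becomes the following system of $m+1$ equations:
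\begin{equation}\label{eq:nilp}
c_m^p+\sigma^{p-1}y=0,\qquad c_m^pc_1+\sigma^p\tau_1=0,\qquad c_{i-1}^p+c_m^pc_i+\sigma^p\tau_i=0\quad(2\leq i\leq m).
\end{equation}

\subsection{The weights}

We now prescribe the orders of vanishing of all the quantities in \eqref{eq:nilp}. Define
\begin{gather*}
T=1+p+\cdots+p^{2n-1},\qquad \delta=p^{n-1}(p+1),\qquad L=(p^n+1)(p^{n-1}+1),\\
\mu^+=p^{n-1}+1,\qquad \mu^-=p^n+1.
\end{gather*}
For each sign, put
\[
S=(1+p+\cdots+p^m)\,\mu,\qquad \nu_i=(p+1)(p^{i-1}+\cdots+p^{m-1})\,\mu\quad(1\leq i\leq m).
\]
Then $S^-=T$ and $S^+=T+\delta$, while $L=(p^m+1)\mu$ for both signs. Direct substitution gives
\begin{equation}\label{eq:balance}
p\nu_m=(p-1)S+L,\qquad p\nu_m+\nu_1=(p+1)S,\qquad p\nu_{i-1}=p\nu_m+\nu_i\quad(2\leq i\leq m).
\end{equation}
We also need the inequalities
\begin{equation}\label{eq:ineq}
p\nu_i<pS+T,\qquad \nu_i^+>\delta,\qquad \nu_1>S,\qquad L<T,\qquad 3\delta<T.
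\end{equation}
The $\nu_i$ decrease with $i$, and $p\nu_1=(p+1)(S-\mu)$. So the first inequality amounts to $S-T<(p+1)\mu$, which is true for both signs. The second follows from $\nu_n^+=\delta\mu^+$. The third follows from $\nu_1-S=(p+\cdots+p^{m-1})\mu$ and $m\geq 2$. The last two hold because $n\geq 3$.

\begin{example}
Let $p=3$ and $n=3$. Then $T=364$, $\delta=36$, $L=280$ and $S^+=400$. We have $\nu^+=(520,480,360)$ and $\nu^-=(448,336)$. The tightest inequality in \eqref{eq:ineq} is $p\nu_1^+=1560<1564=pS^++T$.
\end{example}

\subsection{Proof of Proposition \ref{prop:step}}

Let $A'$ be obtained from $R$ by adjoining the $2n+2$ variables $w$, $\hat h$, $\hat\beta$, $\hat c_i^{\,\pm}$, subject to the $2n+2$ relations
\[
t=w^T,\qquad h=w^L\hat h,\qquad \beta^+=w^\delta\hat\beta,\qquad c_i^\pm=w^{\nu_i^\pm}\hat c_i^{\,\pm}.
\]
Then $A'[1/w]=R[w^{\pm1}]/(w^T-t)$, which gives condition (1) of Lemma \ref{lem:smoothing}. Also, $A'/(w)$ is the polynomial ring over $R_0$ in the $2n+1$ variables $\hat h$, $\hat\beta$, $\hat c_i^{\,\pm}$.

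\emph{The equations.} Put $B=\hat\beta$ for the sign $+$, and $B=\beta^-$ for the sign $-$. By Lemma \ref{lem:entries} and \eqref{eq:ineq}, in $A'$ we have
\[
y=w^L\big(\hat h+O(w)\big),\qquad \sigma=w^S\big(\varepsilon B+O(w)\big),\qquad \tau_1=w^S\big(B+O(w)\big),\qquad \tau_i=O(w^T).
\]
By \eqref{eq:balance} and the first inequality of \eqref{eq:ineq}, each left-hand side in \eqref{eq:nilp} is a power of $w$ times an element of $A'$ whose reduction modulo $w$ is, respectively,
\begin{equation}\label{eq:binomial}
\hat c_m^{\,p}+(\varepsilon B)^{p-1}\hat h,\qquad \hat c_m^{\,p}\hat c_1+\varepsilon^pB^{p+1},\qquad \hat c_{i-1}^{\,p}+\hat c_m^{\,p}\hat c_i\quad(2\leq i\leq m).
\end{equation}
Let $I$ be generated by these elements of $A'$, for both signs. There are $(n+1)+n=2n+1$ of them.

Consider the torus over $R_0$ on which the $2n+1$ variables are invertible. There, each equation in \eqref{eq:binomial} says that a Laurent monomial equals a unit of $R_0$. We claim that the square matrix of exponents is non-singular.

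Take a vector in its kernel, and regard it as an assignment of real weights to the variables. Let $S'$ be the weight of $B$. For either sign, the linear equations on the weights are those of \eqref{eq:balance}, with $S'$ in place of $S$. The last $m$ of them determine the weights of the $\hat c_i$ from $S'$: eliminating the others leaves a multiple $1+p+\cdots+p^m$ of the weight of $\hat c_m$. The first equation then determines the weight of $\hat h$. So these weights are $\nu_iS'/S$ and $LS'/S$. For the sign $-$ we have $S'=0$, and hence $\hat h$ has weight zero. The sign $+$ then shows that $\hat\beta$ has weight zero. All the weights therefore vanish, which proves the claim.

The monomials thus define an isogeny of tori. Consequently, the solutions of \eqref{eq:binomial} in the torus form a scheme that is finite and surjective over $\Spec R_0$. Let $\frakn$ be one of its closed points. Near $\frakn$, the elements $\sigma^\pm$ are invertible wherever $w$ is, so condition (2) holds. Krull's theorem and \eqref{eq:R0} give
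\[
\dim A_\frakn\geq 3n-(2n+1)=g-2,\qquad \dim A_\frakn/(w)\leq n-2=g-3.
\]
This is condition (3).

\emph{The zeros of $\om^\pm$.} Consider a homomorphism $A_\frakn\to k[[s]]$ as in condition (4), and normalize the valuation by $\val(w)=1$. Property (E1) holds because $e_1$ is cyclic. The exact differential is annihilated by $Fe_1,\ldots,Fe_m$, so it is
\[
\om^\pm=\om_1-\frac{c_1}{\sigma}\,\om_0.
\]
Since $\nu_1>S$, this form is integral, and it reduces on the core to a non-zero multiple of $\om_C^\pm$. Since $b(\om_0)\in tR$, we have $\val b(\om^+)=\delta$ and $\val b(\om^-)=0$.

The geometric generic fibre of $Y$ contains the annulus $0<\val(x)<T$ of points that specialize to the node $q$. By \eqref{eq:neck}, on this annulus
\[
\frac{\om^\pm}{dx}=\sum_{i\geq 0}b^{(i)}x^i-\sum_{i\geq 0}a^{(i)}t^{i+1}x^{-i-2},
\]
with integral coefficients. Every term of the second sum has valuation at least $T-2\val(x)$. For $\om^-$ the coefficient $b^{(0)}$ is a unit. Hence $\om^-$ has no zero with $0<\val(x)<T/2$.

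For $\om^+$, let $l$ be the least index for which $b^{(l)}$ is a unit. This is the order of $\om_C^+$ at $q$, so $l\geq 1$. When $\val(x)$ is small and positive, $b^{(l)}x^l$ is the unique term of least valuation. Since $3\delta<T$, we can choose $v_0$ with $\delta<v_0<(T-\delta)/2$. When $\val(x)=v_0$, the unique term of least valuation is $b^{(0)}$. By the theory of Newton polygons, $\om^+$ has $l$ zeros with $0<\val(x)<v_0$, counted with multiplicity. None of them is a zero of $\om^-$. This proves (E2), and Lemma \ref{lem:smoothing} completes the proof. \qed

\subsection{The main theorems}

\begin{theorem}\label{thm:zero}
For every odd $p$ and every $g\geq 3$, the locus $\calZ_g$ has a component of dimension $g-2$ whose general point is extendable. At such a point, $J(X)$ and $P$ have $a$-number one.
\end{theorem}

\begin{proof}
Propositions \ref{prop:three} and \ref{prop:step} give an extendable cover of genus $g$. Take any component of $\calZ_g$ through it. This component has dimension $g-2$ by (E3) and Lemma \ref{lem:purity}, and conditions (E1) and (E2) are open.
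\end{proof}

\begin{theorem}\label{thm:all}
Let $p$ be odd, $g\geq 3$, $0\leq f\leq g$ and $0\leq f'\leq g-1$. Then $\calR_g^{(f,f')}$ has a component of dimension $g-2+f+f'$. In particular, there is a smooth curve of genus $g$ and $p$-rank $f$ over $\overline{\FF}_p$ with an \'etale double cover whose Prym variety has $p$-rank $f'$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:zero} with Lemma \ref{lem:purity}. For the last statement, take $k=\overline{\FF}_p$.
\end{proof}

\section{Ramified covers and remaining questions}\label{sec:ramified}

When there are branch points, we can glue two covers at a ramification point of each. The result is an admissible cover whose source is of compact type, and the Jacobian and the Prym variety acquire no common factor from the gluing. The ordinary dimension count is then enough. Gluing abelian covers along a dual graph and smoothing them in this way is a standard technique; compare \cite[Section 4]{LUZ} and \cite[Section 3]{LMPT}.

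\begin{theorem}
Let $p\geq 5$, $g\geq 0$ and $r\geq 1$, with $g+r\geq 2$. For all $0\leq f\leq g$ and $0\leq f'\leq g+r-1$, the stratum $\calR_{g,r}^{(f,f')}$ has a component of dimension $g+r-2+f+f'$.
\end{theorem}

\begin{proof}
Call the type $(g,r)$ \emph{realized} if $\calZ_{g,r}$ has dimension $g+r-2$ at some point. By Lemma \ref{lem:purity}, it suffices to show that every type is realized.

The type $(0,2)$ is realized, because there are finitely many supersingular elliptic curves and at least one.

For the type $(1,1)$, note that there are $(p-1)/2\geq 2$ supersingular values of the Legendre parameter. Choose two of them, $\lambda_1\neq\lambda_2$, and let $Y$ be the normalized fibre product over the $x$-line of the curves $y^2=x(x-1)(x-\lambda_i)$. Then $Y$ has genus two, its Jacobian is isogenous to the product of these curves, and it is a double cover of each. So $\calZ_{1,1}$ is non-empty. It is finite, because for any of its points the Jacobian of $Y$ is a superspecial principally polarized surface, and there are finitely many of those.

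Suppose now that $(g_1,r_1)$ and $(g_2,r_2)$ are realized. Glue two covers that realize them at a ramification point of each. This gives an admissible cover of type $(g,r)=(g_1+g_2,\,r_1+r_2-1)$, with source of $p$-rank zero and genus $2g+r-1$. By \cite[Theorem 3.0.2]{ACV}, its deformation space is smooth of dimension $3g-3+2r$. The singular covers form a divisor, which is the product of the deformation spaces of the two pieces.

By purity, every component of the $p$-rank zero locus in this deformation space has dimension at least $g+r-2$. Its intersection with the divisor has dimension at most
\[
(g_1+r_1-2)+(g_2+r_2-2)=g+r-3.
\]
Hence every component has dimension exactly $g+r-2$ and contains smooth covers, so $(g,r)$ is realized. Finally, the type $(g,r)$ is obtained from $g$ pieces of type $(1,1)$ and $r-1$ pieces of type $(0,2)$.
\end{proof}

Thus for $p\geq 5$, the $p$-ranks of the base and of the Prym variety of a double cover are subject to no constraint beyond the dimensions of the two abelian varieties. We have not treated ramified covers in characteristic three.

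Our results produce one component of the expected dimension in each stratum, and they say nothing about the other components. For $g\geq 4$, the components of $\calZ_g$ that we construct reach the boundary. They therefore do not decide whether $\calZ_g$ has a complete component, as Faber and van der Geer hope for almost all $p$ \cite{FvdG}. That problem remains open, as does the following one.

\begin{question}
Let $g\geq 4$. Does every irreducible component of $\calZ_g$ have dimension $g-2$?
\end{question}

\begin{thebibliography}{LMPT18}

\bibitem[ACV03]{ACV}
Dan Abramovich, Alessio Corti, and Angelo Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), no.~8, 3547--3618.

\bibitem[AP08]{AP}
Jeffrey~D. Achter and Rachel Pries, \emph{Monodromy of the $p$-rank strata of the moduli space of curves}, Int. Math. Res. Not. IMRN (2008), no.~15.

\bibitem[BP24]{BP}
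Jeremy Booher and Rachel Pries, \emph{Producing supersingular curves of genus five}, arXiv:2410.20262 (2024).

\bibitem[Bru08]{Bruin}
Nils Bruin, \emph{The arithmetic of Prym varieties in genus 3}, Compos. Math. \textbf{144} (2008), no.~2, 317--338.

\bibitem[CDG$^+$25]{CDG}
Kevin Chang, Du\v{s}an Dragutinovi\'c, Steven~R. Groen, Yuxin Lin, Natalia Pacheco-Tallaj, and Deepesh Singhal, \emph{The $p$-rank stratification of the moduli space of double covers of a fixed elliptic curve}, arXiv:2502.09540 (2025).

\bibitem[CEG$^+$18]{CEG}
Turku~Ozlum Celik, Yara Elias, Bur\c{c}in G\"une\c{s}, Rachel Newton, Ekin Ozman, Rachel Pries, and Lara Thomas, \emph{Non-ordinary curves with a Prym variety of low $p$-rank}, Women in Numbers Europe II, Springer, 2018. Numbering as in arXiv:1708.03652.

\bibitem[DM69]{DM}
Pierre Deligne and David Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 75--109.

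\bibitem[Fay73]{Fay}
John~D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Mathematics, vol.~352, Springer, 1973.

\bibitem[FvdG04]{FvdG}
Carel Faber and Gerard van~der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

\bibitem[GP05]{GP}
Darren Glass and Rachel Pries, \emph{Hyperelliptic curves with prescribed $p$-torsion}, Manuscripta Math. \textbf{117} (2005), no.~3, 299--317.

\bibitem[KM85]{KM}
Nicholas~M. Katz and Barry Mazur, \emph{Arithmetic moduli of elliptic curves}, Annals of Mathematics Studies, vol.~108, Princeton University Press, 1985.

\bibitem[LMPT18]{LMPT}
Wanlin Li, Elena Mantovan, Rachel Pries, and Yunqing Tang, \emph{Newton polygon stratification of the Torelli locus in PEL-type Shimura varieties}, arXiv:1811.00604 (2018).

\bibitem[LUZ19]{LUZ}
Yoav Len, Martin Ulirsch, and Dmitry Zakharov, \emph{Abelian tropical covers}, arXiv:1906.04215 (2019).

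\bibitem[Oor74]{Oort74}
Frans Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. \textbf{24} (1974), 95--119.

\bibitem[Oor00]{Oort00}
Frans Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. (2) \textbf{152} (2000), no.~1, 183--206.

\bibitem[OP19]{OP}
Ekin Ozman and Rachel Pries, \emph{Ordinary and almost ordinary Prym varieties}, Asian J. Math. \textbf{23} (2019), no.~3, 455--477.

\bibitem[SV87]{SV}
Karl-Otto St\"ohr and Jos\'e~Felipe Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J. Reine Angew. Math. \textbf{377} (1987), 49--64.

\end{thebibliography}

\end{document}
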